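\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[breaklinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\bo}{\partial M}

\title[Lorentzian scattering rigidity; a short proof]{A short proof of boundary determination and local analytic rigidity for the lightlike scattering relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Stefanov: the lightlike scattering relation, known near a strictly convex lightlike direction on a timelike boundary, determines the jet of a Lorentzian metric up to a gauge transformation, and it determines an analytic metric locally. The main tools are the method of characteristics and Rolle's theorem. We also show that in dimension $1+2$, one of the two lightlike directions on the boundary is not enough.
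\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a Lorentzian manifold of dimension $1+n$, $n\ge2$, with a timelike boundary. Its scattering relation records where, and in which direction, a light ray entering $M$ returns to $\bo$. One would like to recover $g$ from these data, up to a conformal factor and a diffeomorphism fixing $\bo$. Stefanov \cite{S-boundary} proved that near a strictly convex lightlike direction, one can recover the jet of $g$ on $\bo$, and $g$ itself locally if it is analytic. The purpose of this paper is to give a simpler proof of both statements.

For Riemannian metrics, the boundary jet was recovered in \cite{LSU}, and without convexity in \cite{SU-lens}; the latter led to the analytic rigidity theorem in \cite{Vargo}. In the Lorentzian case, the scattering relation is the canonical relation of the Dirichlet-to-Neumann map \cite{SY}. Its rigidity for stationary metrics was studied in \cite{S-stationary} by a reduction to magnetic systems \cite{DPSU}. Yi and Zhang \cite{YZ} proved boundary determination and global analytic rigidity from data which include timelike geodesics. For lightlike data and general metrics, the proof in \cite{S-boundary} is the only earlier one we know.

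\textbf{Brief description of the approach.}
The proof in \cite{S-boundary} has three steps. The first one normalizes the components $g_{00}$ and $g_{in}$. This requires solving a nonlinear system of PDEs, which is done to infinite order for smooth metrics, and by the Cauchy--Kowalevski theorem for analytic ones. The second step expands the exit time to show that $\bo$ is strictly convex for the second metric too. The third one shows that a first nonzero Taylor coefficient of the difference of the metrics would violate causality. It uses the maximizing property of timelike geodesics and a passage to the lightlike limit.

We keep the idea of the third step, whose Riemannian ancestor is in \cite{LSU}, and make three changes.
\begin{itemize}
\item We normalize $g^{00}$ instead of $g_{00}$. The system then decouples into two scalar eikonal equations and a linear transport equation. This gives one exact normal form, for smooth and analytic metrics alike.
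\item We compare the metrics by means of one more solution of the eikonal equation. It is constant along a family of rays of one metric and strictly monotone along the rays of the other, so the endpoints cannot match.
\item We drop the second step. Convexity for the second metric is needed for only one sign of the Taylor coefficient, and that sign implies it.
\end{itemize}
The coordinates $t$ and $r$ in our normal form are the radar time and distance of relativity. They were used for hyperbolic inverse problems by Eskin \cite[\S2]{Eskin}, as part of his Goursat coordinates, and Lemma~\ref{lemma_nf} is a variant of his construction. A different gauge built from eikonal solutions appears in \cite{ORS}.

\section{Main results}

The signature is $(-,+,\dots,+)$. We extend the metrics smoothly across $\bo$, and analytically when they are analytic up to the boundary. Hats mark the objects related to a second metric $\hat g$.

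\begin{definition}
Let $(x,\xi')\in T^*\bo$ be timelike for the induced metric. Exactly one lightlike $\xi\in T_x^*M$ restricts to $\xi'$ and has $\xi^\sharp$ pointing into $M$. Suppose that the geodesic $\gamma$ issued from $(x,\xi^\sharp)$ returns to $\bo$. Let $y$ be the first point of return, and let $\eta'$ be the restriction of $\dot\gamma^\flat$ to $T_y\bo$. The \emph{scattering relation} and the \emph{exit map} are
\[
\mathcal S^\sharp(x,\xi')=(y,\eta'),\qquad E(x,\xi')=y.
\]
On lightlike covectors, $\mathcal S^\sharp$ is defined as the identity. Raising indices with the induced metric turns $\mathcal S^\sharp$ into a map $\mathcal S$ on vectors. Equality of two such maps includes equality of their domains.
\end{definition}

\begin{definition}
Let $F$ be a defining function of $\bo$, positive in the interior. The boundary is \emph{strictly convex} at $(x,v)\in T\bo$ if $(F\circ\gamma)''(0)<0$ for the geodesic $\gamma$ issued from $(x,v)$.
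\end{definition}

As in \cite{S-boundary}, the problem is local: the metrics are given in a small neighborhood of a point $x_0\in\bo$, and only the geodesics staying there are recorded. The smallness is used through the following property of each metric:
\begin{equation}\label{local}
\text{if both ends of a causal curve tend to a point $z$, so does the whole curve.}
\end{equation}
Every sufficiently small neighborhood has this property. Indeed, in a small chart with $\d x^0$ timelike, causal vectors satisfy $|v|\le C|v^0|$, so a causal curve from $x$ to $y$ has Euclidean length at most $C|x^0-y^0|$. Since \eqref{local} is just strong causality, the theorems also apply to the global scattering relations of strongly causal manifolds.

\begin{theorem}[Boundary recovery]\label{thm_bdry}
Let $g$ and $\hat g$ be smooth Lorentzian metrics near $x_0\in\bo$ whose restrictions to $T\bo$ satisfy $\hat g=\mu_0g$ with a smooth $\mu_0>0$. Let $v_0\in T_{x_0}\bo$ be a lightlike vector at which $\bo$ is strictly convex for $g$, and suppose that one of the following holds:
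\begin{itemize}
\item[(i)] $\hat{\mathcal S}^\sharp=\mathcal S^\sharp$ near $(x_0,v_0^\flat)$;
\item[(ii)] $\hat{\mathcal S}=\mathcal S$ near $(x_0,v_0)$.
\end{itemize}
If $n=2$, make the same assumptions at a second lightlike vector $v_1\in T_{x_0}\bo$, not parallel to $v_0$. Then, near $x_0$, there are a diffeomorphism $\psi$ fixing $\bo$ pointwise and a function $\mu>0$, equal to $1/\mu_0$ on $\bo$, such that $g-\mu\psi^*\hat g$ vanishes to infinite order on $\bo$.
\end{theorem}

\begin{theorem}[Local rigidity for analytic metrics]\label{thm_an}
If, in addition, $M$, $\bo$, $g$ and $\hat g$ are real analytic near $x_0$, then $\psi$ and $\mu$ can be chosen analytic, and $g=\mu\psi^*\hat g$ near $x_0$.
\end{theorem}

These are Theorems~2.1 and~2.2 of \cite{S-boundary}, with three differences in the statement. First, we do not need $\mu_0$ to be constant in (ii). Second, the boundary value of $\mu$ is printed there as $\mu_0$, while the conclusion forces it to be $1/\mu_0$. Third, the dimension is not specified there, and only $v_0$ is used. For $n\ge3$, that is what we prove. For $n=2$, both statements are false without $v_1$, as we show in section~\ref{sec_dim2}. Section~\ref{sec_long} shows that \eqref{local} cannot be omitted either. The proofs do not depend on those two examples.

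\section{Preliminary results}

\subsection{Gauge transformations}
Let $H=\frac12g^{ij}\xi_i\xi_j$. Replacing $g$ by $\lambda g$, $\lambda>0$, divides $H$ by $\lambda$. On $\{H=0\}$ it divides the Hamiltonian field by $\lambda$ as well, so the null bicharacteristics are only reparameterized. Therefore $E$, and strict convexity in a lightlike direction, are unchanged by conformal factors. They are also unchanged by diffeomorphisms fixing $\bo$.

The map $E$ is positively homogeneous of degree zero in $\xi'$, and the two induced metrics send a vector to covectors differing by a positive factor. Hence each of (i), (ii) implies
\begin{equation}\label{data}
\hat E=E\quad\text{on the timelike covectors near }(x_0,v_0^\flat).
\end{equation}
If $n=2$, the same holds near $(x_0,v_1^\flat)$. We use no other part of the data.

\subsection{The eikonal equation}\label{sec_eik}
We recall the local existence theorem of the method of characteristics \cite[\S3.2]{Evans}. Let $f$ be a smooth function on a hypersurface $\Sigma$, and let $z\in\Sigma$. Let $\zeta\in T_z^*M$ be lightlike, with $\zeta|_{T_z\Sigma}=\d f(z)$ and $\zeta^\sharp$ transversal to $\Sigma$. Then
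\[
H(x,\d u)=0,\qquad u|_\Sigma=f,\qquad \d u(z)=\zeta
\]
has a smooth solution near $z$. If $\gamma$ is an integral curve of $\nabla u$, then $(\gamma,\d u(\gamma))$ is a null bicharacteristic, and $u$ is constant along $\gamma$. The solution is built from the Hamiltonian flow and the implicit function theorem, so it is analytic when $g$, $\Sigma$ and $f$ are.

\subsection{Quadratic forms vanishing on a part of the light cone}
The next lemma is the version of \cite[Lemma~3.4]{S-boundary} that we need.

\begin{lemma}\label{lemma_alg}
Let $Q$ and $h$ be quadratic forms in $\xi'=(\xi_0,\dots,\xi_{n-1})$, with $Q$ Lorentzian, $Q^{00}<0$, and $h^{00}=0$. Suppose that $h$ vanishes on a nonempty open subset of the cone $\{Q=0\}\setminus0$, which meets both null lines if $n=2$. Then $h=0$.
\end{lemma}

\begin{proof}
If $n\ge3$, each half of the cone is a connected analytic manifold. Since $h$ is analytic and even, it vanishes on the whole cone. If $n=2$, this follows by homogeneity. For fixed $(\xi_1,\dots,\xi_{n-1})\ne0$, the equation $Q=0$ has two distinct real roots $\xi_0$, because $(1,0,\dots,0)$ is timelike. But $h$ is affine in $\xi_0$, so it vanishes for all $\xi_0$.
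\end{proof}

\section{Recovery of the jet at the boundary}\label{sec_jet}

This section contains the proof of Theorem~\ref{thm_bdry}. Fix coordinates $x'=(x^0,\dots,x^{n-1})$ on $\bo$ near $x_0$ with $\d x^0$ timelike for the induced metrics. Greek indices run from $0$ to $n-1$.

\subsection{Step 1: a normal form}

\begin{lemma}\label{lemma_nf}
Near $x_0$, there are a function $\lambda>0$ and an extension of $x'$ to coordinates $(x',x^n)$, with $M=\{x^n\ge0\}$, in which the Hamiltonian of $\lambda g$ is
\begin{equation}\label{nf}
\tfrac12\big(\xi_n^2+Q(x,\xi')\big),\qquad Q=Q^{\alpha\beta}(x)\xi_\alpha\xi_\beta,\qquad Q^{00}\equiv-1.
\end{equation}
If $M$, $\bo$, $g$ and $x'$ are analytic, so are $\lambda$ and the extension.
\end{lemma}

\begin{proof}
Write $\langle\cdot,\cdot\rangle$ for the product of covectors given by $g$. At $x_0$, let $\nu$ be the inward unit conormal, and let $\tau\perp\nu$ be the covector restricting to $\d x^0$. Then $\langle\tau,\tau\rangle=-a^2$ with $a>0$. The covectors $\tau\pm a\nu$ are lightlike, and the corresponding vectors are transversal to $\bo$. By section~\ref{sec_eik}, we can solve
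\[
\langle\d u_\pm,\d u_\pm\rangle=0,\qquad u_\pm|_{\bo}=x^0,\qquad \d u_\pm(x_0)=\tau\pm a\nu.
\]
Define $t$ and $r$ by $u_\pm=t\pm r$. On $\bo$ we have $t=x^0$ and $r=0$, and $\d r(x_0)=a\nu$. The difference and the sum of the two eikonal equations read
\[
\langle\d t,\d r\rangle=0,\qquad -\langle\d t,\d t\rangle=\langle\d r,\d r\rangle=:\lambda,
\]
and $\lambda>0$ near $x_0$. Set $x^n=r$, and extend each $x^\alpha$ to be constant along the field $\nabla r$, which is transversal to $\bo$. This gives coordinates with $\langle\d x^\alpha,\d x^n\rangle=0$. The extension of $x^0$ is $t$, since $\langle\d t,\d r\rangle=0$. Dividing the dual metric by $\lambda$, we get \eqref{nf}. Each of these operations preserves analyticity.
\end{proof}

Apply the lemma to $g$ and to $\hat g$ with the same $x'$, and call the resulting charts $\Phi$ and $\hat\Phi$. Set
\begin{equation}\label{gauge}
\psi=\hat\Phi^{-1}\circ\Phi,\qquad \mu=(\hat\lambda\circ\psi)/\lambda.
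\end{equation}
Then $\psi$ fixes $\bo$, and $\lambda(g-\mu\psi^*\hat g)=\lambda g-\psi^*(\hat\lambda\hat g)$. We replace $g$ and $\hat g$ by $\lambda g$ and $\psi^*(\hat\lambda\hat g)$, which preserves \eqref{data}. Now both Hamiltonians $H$, $\hat H$ have the form \eqref{nf} in the same coordinates, and we have to prove that $\hat Q-Q$ vanishes to infinite order at $x^n=0$.

On $\bo$, the forms $Q$ and $\hat Q$ are dual to the induced metrics, so they are proportional. Since $Q^{00}=\hat Q^{00}$,
\begin{equation}\label{order0}
\hat Q=Q\quad\text{on }x^n=0.
\end{equation}
For the original metrics, this says that $\mu\mu_0=1$ on $\bo$. Finally, along the bicharacteristics of $H$,
\begin{equation}\label{ham}
\dot x^n=\xi_n,\qquad \ddot x^n=-\tfrac12\partial_nQ(x,\xi'),
\end{equation}
where $\partial_n=\partial/\partial x^n$. Thus strict convexity means $\partial_nQ>0$.

\subsection{Step 2: a comparison lemma}
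In the next lemma, $g$ and $\hat g$ are any two metrics satisfying \eqref{local}, \eqref{nf} and \eqref{order0}.

\begin{lemma}\label{lemma_comp}
Let $(z,\zeta')\in T^*\bo$ be lightlike, with $\partial_nQ(z,\zeta')>0$. Suppose that $\hat Q<Q$ at all $(x,\xi')$ near $(z,\zeta')$ with $x^n>0$. Then $\hat E\ne E$ at some timelike covectors arbitrarily close to $(z,\zeta')$.
\end{lemma}

\begin{proof}
The covector $\zeta=(\zeta',0)$ is lightlike, so $\zeta^\sharp$ is transversal to the spacelike hypersurface $x^0=z^0$. Using the data $\zeta_ix^i$ on that hypersurface, solve $H(x,\d\varphi)=0$ with $\d\varphi(z)=\zeta$. Write $\d\varphi=(\d'\varphi,\partial_n\varphi)$. In a small two-sided neighborhood $W$ of $z$, we have $\partial_nQ(x,\d'\varphi)\ge c>0$, and
\begin{equation}\label{timelike}
\hat H(x,\d\varphi)=\tfrac12(\hat Q-Q)(x,\d'\varphi)<0\quad\text{when }x^n>0.
\end{equation}

Let $p$ be an interior point close to $z$, and let $\gamma(s)$ be the integral curve of $\nabla\varphi$ with $\gamma(0)=p$. It stays in $W$ for $|s|\le\delta$, with $\delta>0$ independent of $p$. By \eqref{ham}, the function $f=x^n\circ\gamma$ satisfies $f''\le-c/2$. Also, $f(0)>0$, and both $f(0)$ and $f'(0)=\partial_n\varphi(p)$ tend to $0$ as $p\to z$. Hence $f$ has simple zeros $s_-<0<s_+$, it is positive between them, and $s_\pm\to0$ as $p\to z$. Set
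\[
x=\gamma(s_-),\qquad y=\gamma(s_+),\qquad \xi'=\d'\varphi(x).
\]
Then $Q(x,\xi')=-f'(s_-)^2<0$, so $\xi'$ is timelike, and
\[
E(x,\xi')=y,\qquad \varphi(x)=\varphi(y).
\]
As $p\to z$, we have $(x,\xi')\to(z,\zeta')$ and $y\to z$.

Suppose that $\hat E(x,\xi')=y$ too. Then $x$ and $y$ are joined by a lightlike geodesic $\hat\gamma$ of $\hat g$, lying in $x^n>0$ except for its ends. By \eqref{local}, it stays in $W$ if $p$ is close enough to $z$. By Rolle's theorem, $\d\varphi$ annihilates the tangent vector of $\hat\gamma$ at some interior point. This is impossible: by \eqref{timelike}, $\d\varphi$ is timelike for $\hat g$ there, so its kernel is spacelike.
\end{proof}

\subsection{Step 3: induction on the order of vanishing}
Let $\mathcal V\subset T^*\bo\setminus0$ be an open neighborhood of $(x_0,v_0^\flat)$, and also of $(x_0,v_1^\flat)$ if $n=2$, on which $\partial_nQ>0$ and \eqref{data} holds. The light cone depends continuously on the base point. So over each $z$ in some open neighborhood $U\subset\bo$ of $x_0$, the set $\mathcal V$ contains a lightlike covector, and two non-parallel ones if $n=2$.

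We prove that for every $k\ge1$,
\begin{equation}\label{ind}
\hat Q-Q=(x^n)^k\,h(x,\xi')\quad\text{near }U,
\end{equation}
where $h$ is a quadratic form in $\xi'$ with smooth coefficients, depending on $k$. For $k=1$, this follows from \eqref{order0}. Assume \eqref{ind} for some $k$, and let $(z,\zeta')\in\mathcal V$ be lightlike, with $z\in U$.

If $h(z,\zeta')<0$, then Lemma~\ref{lemma_comp} contradicts \eqref{data}. If $h(z,\zeta')>0$, then \eqref{ind} gives
\[
\partial_n\hat Q(z,\zeta')\ge\partial_nQ(z,\zeta')>0.
\]
The lemma then applies with $g$ and $\hat g$ interchanged, and contradicts \eqref{data} again. Thus $h(z,\zeta')=0$. Since $h^{00}=0$ by \eqref{nf}, Lemma~\ref{lemma_alg} gives $h(z,\cdot)=0$ for all $z\in U$. Therefore \eqref{ind} holds with $k+1$ in place of $k$, and Theorem~\ref{thm_bdry} is proved. \qed

\section{Local rigidity for analytic metrics}

\begin{proof}[Proof of Theorem~\ref{thm_an}]
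Choose the boundary coordinates $x'$ analytic. By Lemma~\ref{lemma_nf}, the $\psi$ and $\mu$ in \eqref{gauge} are analytic. By section~\ref{sec_jet}, the analytic tensor field $g-\mu\psi^*\hat g$ has zero Taylor series at $x_0$, so it vanishes near $x_0$.
\end{proof}

\section{Two counterexamples}

In each example below, two analytic metrics induce the same metric on $\bo$. In some lightlike direction, $\bo$ is strictly convex for one of them and not for the other. This property is gauge invariant and depends only on the $1$-jet, so the conclusions of both theorems fail.

\subsection{One direction is not enough when $n=2$}\label{sec_dim2}
Take coordinates $(x',r)\in\R^2\times[0,r_0)$, with $r_0$ small, and dual variables $(a,b,\rho)$. For $\kappa\in\{0,1\}$ and an analytic $w$ with $w(0)=1$, consider the Lorentzian metric given by
\[
2H=\rho^2/w(r)^2-P,\qquad P=(b-ra)(a-\kappa rb).
\]
The dual of the induced metric is $-ab$. A ray tangent to the boundary has $\ddot r=-(a^2+\kappa b^2)/2$ at the point of tangency. So the boundary is always strictly convex at $(a,b)=(1,0)$, and it is strictly convex at $(0,1)$ only if $\kappa=1$.

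The timelike covectors near $(1,0)$ are those with $b>0$. Along the corresponding ray, $a$ and $b$ are constant, and $r$ increases to $b/a$ and then returns to $0$. Since $\dot x'=-\frac12\nabla_{a,b}P$ and $|\dot r|=\sqrt P/w$, we get
\[
\mathcal S^\sharp(x',a,b)=(x'-2\nabla A(a,b),a,b),\qquad A(a,b)=\int_0^{b/a}w\sqrt P\,\d r.
\]
The function $A$ is homogeneous of degree one, and
\begin{equation}\label{action}
A(1,b)=b^{3/2}\int_0^1w(bs)\sqrt{(1-s)(1-\kappa b^2s)}\,\d s.
\end{equation}
Let $\hat g$ correspond to $\kappa=1$ and $w=1$. Let $g$ correspond to $\kappa=0$ and
\[
w(r)=\sum_{j\ge0}(-1)^j\binom{1/2}{j}\frac{m_j}{m_{2j}}\,r^{2j},\qquad m_j=\int_0^1s^j\sqrt{1-s}\,\d s.
\]
The series converges for $|r|<1$ because $\frac1{(j+1)(j+2)}\le m_j\le1$. For both metrics, \eqref{action} equals $b^{3/2}\sum_j(-1)^j\binom{1/2}{j}m_jb^{2j}$. Thus (i) and (ii) hold near the strictly convex direction $(1,0)$, with $\mu_0=1$. At $(0,1)$, however, the boundary is strictly convex for $\hat g$ only.

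\subsection{Long rays must be excluded}\label{sec_long}
On $\R_t\times S^{n-1}_\omega\times[0,1/2)_s$, let
\[
g=-\d t^2+\d s^2+(1-s)^2\d\omega^2,\qquad
\hat g=-\d t^2+(1+\sin s)^2\d s^2+\cos^2\!s\,\d\omega^2.
\]
The boundary is strictly convex for $g$ in all lightlike directions, and it is totally geodesic for $\hat g$. In the interior, both metrics have the form $-\d t^2+\sigma(f)^2\d f^2+f^2\d\omega^2$, with $\sigma=1$ for $g$ and $\sigma=1+(1-f^2)^{-1/2}$ for $\hat g$. Consider a ray with $\dot t=1$ and angular momentum $p<1$ close to $1$. Before it returns, it advances in time, and along a great circle, by
\[
2\int_p^1\frac{\sigma f\,\d f}{\sqrt{f^2-p^2}}\qquad\text{and}\qquad 2\int_p^1\frac{\sigma p\,\d f}{f\sqrt{f^2-p^2}},
\]
respectively. The extra term $(1-f^2)^{-1/2}$ in $\sigma$ adds exactly $\pi$ to each of these. On the quotient by the common isometry $(t,\omega,s)\mapsto(t+\pi,-\omega,s)$, the two scattering relations therefore agree near all lightlike directions on $\bo$. Here \eqref{local} fails, since the rays of $\hat g$ go around the manifold before returning.

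\end{document}
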